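\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\jirr}{join-ir\-re\-duc\-i\-ble}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\up}[1]{\lceil#1\rceil}
\newcommand{\go}{{\to}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\lm}{\mathsf{m}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lc}{\mathsf{c}}
\newcommand{\vy}{\mathsf{y}}
\newcommand{\vz}{\mathsf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\TAM}{\mathbf{TAM}}
\newcommand{\PERM}{\mathbf{PERM}}
\newcommand{\COX}{\mathbf{COX}}
\newcommand{\DD}{\mathbin{D}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
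\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{sclaim}{Claim}
\newtheorem*{stheorem}{Theorem}
\newtheorem*{pbA}{The finite basis problem}
\newtheorem*{pbB}{The identity problem for Coxeter lattices}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{problem}{Problem}

\begin{document}

\title[Identities of Tamari lattices and permutohedra]
{The identities of Tamari lattices and of permutohedra have no finite
basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak order of a finite Coxeter group is a lattice, called a Coxeter
lattice. The Coxeter lattices of type A are the permutohedra, and they
contain the Tamari lattices as sublattices. We prove the following.

\begin{stheorem}
A variety of lattices that contains all Tamari lattices, and is contained
in the variety generated by all Coxeter lattices, is not finitely based.
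\end{stheorem}

In particular, neither the equational theory of Tamari lattices nor that
of permutohedra has a finite basis, although Santocanale and Wehrung
showed both to be decidable. We also prove that some nontrivial lattice
identity holds in all Coxeter lattices.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

For a finite Coxeter group $W$, the weak order makes $W$ a lattice, which
we call a \emph{Coxeter lattice}; see A. Bj\"orner and F.
Brenti~\cite{BjBr}. The symmetric group on $n$ letters gives the
\emph{permutohedron} $\sP(n)$, and the \emph{Tamari lattice} $\sA(n)$ is a
sublattice of $\sP(n)$. We write
 \[
 \TAM\subseteq\PERM\subseteq\COX
 \]
for the varieties generated by all Tamari lattices, all permutohedra, and
all Coxeter lattices, respectively. Each single one of these lattices has a
finite basis of identities, by a theorem of R. McKenzie~\cite{McK70}, but
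this says nothing about the three varieties.

L. Santocanale and F. Wehrung~\cite{SW13} found an infinite family of
identities valid in $\TAM$, and deduced that $\TAM\neq\PERM$. The problems
at the end of their paper ask for an effective equational description of
$\TAM$ and $\PERM$, for a nontrivial identity of $\PERM$, and for the
analogues concerning Coxeter lattices. In~\cite{SW18} they proved that the
equational theories of $\TAM$ and $\PERM$ are decidable, and that some
identity of $\PERM$ fails in a lattice with $3{,}338$ elements. Thus both
varieties have recursive bases. Their work leaves the following two
questions, which as far as we know have remained open.

\begin{pbA}
Can $\TAM$, or $\PERM$, be defined by finitely many identities?
\end{pbA}

\begin{pbB}
Does some nontrivial lattice identity hold in $\COX$?
\end{pbB}

We answer the first question negatively and the second positively. Our
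main result, Theorem~\ref{T:Main}, says that \emph{no} variety between
$\TAM$ and $\COX$ is finitely based. The finite members of such a variety
cannot even be told from the other finite lattices by a first-order
sentence.

One ingredient, the tree of join-covers in Lemma~\ref{L:Tree}, adapts an
idea from the paper of M. Semenova and F. Wehrung~\cite{SeWe}
on lattices of order-convex sets. There, the \jirr\ elements of a lattice
$L$ are too few to serve as the points of a representation. Each is
therefore replaced by many labelled copies, arranged in a tree in which
the join-covers of $L$ can be lifted. An orientation chosen at the root
propagates through the tree, the labels are controlled along its branches,
and an element of $L$ is represented by the set of copies whose label lies
below it.

In \cite{SeWe} this unfolding yields a finite basis. We use a similar one to show that
none exists. In our setting the copies are the arcs of a finite chain, and
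lifting a join-cover means subdividing an arc. We construct finite lattices
with two ``tracks'', whose lengths are governed by integers $N$ and $M$,
with the following properties.
\begin{itemize}
\item[(1)] If $N=M$, the lattice can be unfolded along a chain, and this
embeds it into a Tamari lattice (Section~\ref{S:Equal}).

\item[(2)] If $N<M$, it cannot: the tree would force the longer track to be
traversed in the number of steps of the shorter one
(Section~\ref{S:Unequal}).
\end{itemize}
The difficulty is to force this comparison in every unfolding while keeping
it invisible in the lattice, so that a first-order sentence cannot test
whether $N=M$. We also rely on tools from \cite{SW13,SW18} and on
McKenzie's splitting identities~\cite{McK72}; they are credited where they
occur. Section~\ref{S:Coxeter} passes from permutohedra to all Coxeter
lattices and contains the main theorem. Section~\ref{S:Pbs} lists some
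remaining questions.

\section{Basic concepts}\label{S:Basic}

The lower cover of a \jirr\ element $p$ of a finite lattice $L$ is denoted
by $p_*$. A \emph{join-cover} of $p$ is a set $Q\subseteq L$ with
$p\leq\bigvee Q$. It is \emph{nontrivial} if $p$ lies below no element of
$Q$. A set $Q'$ \emph{refines} $Q$ if each element of $Q'$ lies below an
element of $Q$. The join-cover $Q$ is \emph{minimal} if it is contained in
every join-cover of $p$ that refines it. We write $p\DD q$ if $q$ belongs
to a minimal nontrivial join-cover of $p$.

Let $h$ be a homomorphism from a finitely generated free lattice $F$ onto
$L$. The lattice $L$ is \emph{bounded} if every fibre $h^{-1}\set{q}$ has a
least element $\beta(q)$ and a greatest element $\alpha(q)$; this does not
depend on $h$. In that case $\beta$ preserves binary joins, $\alpha$
preserves binary meets, and $\beta\leq\alpha$. We shall use the fact that
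\emph{a finite semidistributive lattice without $\DD$-cycles is bounded};
see R. Freese, J. Je\v{z}ek, and J.\,B. Nation
\cite[Corollary~2.39 and Theorem~2.64]{FJN}. Semidistributivity is a
first-order property inherited by sublattices, and Tamari lattices have it
by A. Urquhart~\cite{Urq}.

An \emph{arc} of a finite chain $C$ is a pair $(s,t)$ with $s<t$. A
\emph{subdivision} of $(s,t)$ is a sequence $s=s_0<\dots<s_n=t$. All the
$s_i$ are called its \emph{cut points}, and the arcs $(s_i,s_{i+1})$ are
its \emph{pieces}. For $U\subseteq C$, let $\sA_U(C)$ consist of the
transitive sets $E$ of arcs such that, whenever $s<t<v$ and $(s,v)\in E$,
 \[
 (s,t)\in E\ \text{ if }t\in U,\qquad(t,v)\in E\ \text{ if }t\notin U.
 \]
These are the Cambrian lattices of type A of N. Reading~\cite{Read06}. We
take the following facts from \cite[Sections~5 and~6]{SW13}. The meet in
$\sA_U(C)$ is the intersection, and the join is the transitive closure of
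the union. If $C$ has $n$ elements, then $\sA_C(C)$ is the Tamari lattice
$\sA(n)$, and $\sP(n)$ is a subdirect product of the lattices $\sA_U(C)$
for $U\subseteq C$.

\section{Unfolding a lattice along a chain}\label{S:Unfold}

In this section $L$ is a finite lattice.

\begin{definition}\label{D:Unfold}
Let $C$ be a finite chain and let $U\subseteq C$. An \emph{unfolding} of
$L$ along $(C,U)$ consists of elements $\mu(s,t)\in L$ for $s\leq t$ in
$C$, with $\mu(s,s)=0$, and of sets of arcs $\Gamma(q)$ for $q\in L$, such
that:
\begin{itemize}
\item[(U1)] $\mu(s,v)\leq\mu(s,t)\vee\mu(t,v)$ for $s\leq t\leq v$;

\item[(U2)] for $s<t<v$, we have $\mu(s,t)\leq\mu(s,v)$ if $t\in U$, and
$\mu(t,v)\leq\mu(s,v)$ if $t\notin U$;

\item[(U3)] $\mu(s,t)\leq q$ for $(s,t)\in\Gamma(q)$;

\item[(U4)] if $q\leq q_1\vee\dots\vee q_n$ with $n\geq1$, then every arc in
$\Gamma(q)$ has a subdivision whose pieces lie in
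$\Gamma(q_1)\cup\dots\cup\Gamma(q_n)$.
\end{itemize}
The unfolding is \emph{oriented} if $U=C$. Let $x=\min C$ and $y=\max C$.
The unfolding is \emph{rooted at} a \jirr\ element $u$ if
$(x,y)\in\Gamma(u)$, $\mu(x,y)=u$, and, for $x<t<y$,
 \[
 \mu(x,t)\leq u_*\ \text{ if }t\in U,\qquad
 \mu(t,y)\leq u_*\ \text{ if }t\notin U.
 \]
\end{definition}

Whenever we apply (U4), we choose for each piece one $q_i$ such that the
piece lies in $\Gamma(q_i)$, and call it the \emph{label} of the piece.

Conditions (U1) and (U2) define the polarized measures of \cite{SW13}. The
next lemma is a variant of the reduction of identities to tilings of chains
in \cite{SW18}, and the identity in it is of the kind introduced in
\cite{McK72}.

\begin{lemma}\label{L:Fail}
Suppose that $L$ is bounded, with $F$, $\alpha$, $\beta$ as in
Section~\textup{\ref{S:Basic}}, and let $u\in L$ be \jirr. If the identity
$\beta(u)\leq\alpha(u_*)$ fails in a permutohedron, then $L$ has an
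unfolding rooted at $u$.
\end{lemma}

\begin{proof}
The identity fails in some $\sA_U(C)$. So there is a homomorphism
$\gamma\colon F\to\sA_U(C)$ such that the maps $\Gamma=\gamma\beta$ and
$\Delta=\gamma\alpha$ satisfy $\Gamma(u)\nsubseteq\Delta(u_*)$. For $s<t$
put
 \[
 \mu(s,t)=\bigwedge\setm{q\in L}{(s,t)\in\Delta(q)}.
 \]
Since $\Delta$ preserves binary meets, $\mu(s,t)\leq q$ is equivalent to
$(s,t)\in\Delta(q)$ for every $q<1$. Hence (U1) and (U2) follow from
$\Delta(q)\in\sA_U(C)$. Condition (U3) holds because
$\Gamma(q)\subseteq\Delta(q)$, and (U4) holds because $\Gamma$ preserves
binary joins.

Choose a shortest arc $(x,y)$ in $\Gamma(u)\setminus\Delta(u_*)$. Then
$\mu(x,y)=u$. If $x<t<y$ and $t\in U$, then $(x,t)$ is a shorter arc of
$\Gamma(u)$, so $\mu(x,t)\leq u_*$. The case $t\notin U$ is symmetric. It
remains to restrict everything to the interval $[x,y]$.
\end{proof}

Next we show that a single cut point can fix the orientation of everything
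inside a piece. This is our counterpart of the propagation of orientation
in \cite[Sections~5 and~7]{SeWe}.

\begin{lemma}\label{L:Orient}
Let $u$, $p\in L$ be \jirr\ and let $f\in L$. Suppose that
 \begin{equation}\label{Eq:upf}
 u\leq p\vee f,\qquad u\nleq p_*\vee f,\qquad u\nleq u_*\vee p,\qquad
 u\wedge p=0.
 \end{equation}
If $L$ has an unfolding rooted at $u$, then it has an oriented unfolding
rooted at $p$.
\end{lemma}

\begin{proof}
Let $\hat x<\hat y$ be the ends of the given chain $C$. Subdivide
$(\hat x,\hat y)$ into pieces labelled $p$ or $f$. Since
$u\nleq p_*\vee f$, some piece $(x,y)\in\Gamma(p)$ has $\mu(x,y)=p$. Since
$u\nleq u_*\vee p$, the elements $\mu(\hat x,x)$ and $\mu(y,\hat y)$ are
not both below $u_*$. Thus either $\hat x<x$ and $x\notin U$, or $y<\hat y$
and $y\in U$. After reversing $C$ and complementing $U$ if necessary, we
are in the second case. By (U2),
 \begin{equation}\label{Eq:zero}
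 \mu(t,y)\leq\mu(\hat x,y)\wedge\mu(x,y)\leq u\wedge p=0
 \qquad(x<t<y,\ t\notin U).
 \end{equation}

Put $C'=\set{x,y}\cup(U\cap[x,y])$. On $C'$ the map $\mu$ is isotone in its
second argument. Let $y'\in C'$ be least with $\mu(x,y')=p$, and put
$C''=C'\cap[x,y']$. For $t\in[x,y]$, put $\pi(t)=t$ if $t\in C''$, and
$\pi(t)=y'$ otherwise. Then
 \begin{equation}\label{Eq:pi}
 \mu(s,\pi(t))\leq\mu(s,t)\qquad(s\in C''\setminus\set{y'},\ s<t\leq y).
 \end{equation}
This is clear for $t\in C'$. For $t\notin C'$, it follows from
\eqref{Eq:zero} that
$\mu(s,y')\leq\mu(s,y)\leq\mu(s,t)\vee\mu(t,y)=\mu(s,t)$.

Let $\Gamma''(q)$ consist of the arcs $(s,v)$ of $C''$ for which there is
$t\leq y$ with $(s,t)\in\Gamma(q)$ and $v\leq\pi(t)$. By \eqref{Eq:pi},
these sets satisfy (U3). For (U4), take a subdivision $s_0<\dots<s_n$ of
$(s,t)$ with the required labels, and let $i$ be least with
$v\leq\pi(s_i)$. Then $s_0<\dots<s_{i-1}<v$ is a subdivision in $C''$, and
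its pieces inherit the labels. Finally, $(x,y')\in\Gamma''(p)$. So
$\Gamma''$ and the restriction of $\mu$ form an oriented unfolding along
$C''$, rooted at $p$.
\end{proof}

\section{The lattices $L_\ell(N,M)$}\label{S:Lattices}

Fix positive integers $N$ and $M$, and let $\ell\in\set{1,2}$. The lattice
with $\ell=2$ consists of two consecutive blocks, and it is needed only to
handle Coxeter lattices other than permutohedra.

The \emph{stations} are the integers $0,1,\dots,11\ell$. The \emph{offsets}
are $0$ if $\ell=1$, and $0$ and $11$ if $\ell=2$. For each offset $d$ we
introduce three \emph{letters} $\lm_d$, $\lb_d$, $\lc_d$. For a station
$i<d+8$, put
 \[
 n(i,d)=\begin{cases}N&\text{if }i=d+1,\\ M&\text{if }i=d+5,\\
 0&\text{otherwise.}\end{cases}
 \]

To each station $i$ we attach a chain $C_i$, whose covering pairs we call
\emph{steps}. Start with $\set{i,\dots,11\ell}$. For each offset $d$ with
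$i<d+8$, insert $2n(i,d)$ new points between $d+8$ and $d+9$. The
$2n(i,d)+1$ steps from $d+8$ to $d+9$ form a \emph{track}, and they carry,
from left to right, the letters of the word
 \[
 \lm_d(\lb_d\lc_d)^{n(i,d)}.
 \]
No other step carries a letter. For $t\in C_i$, let $\up{t}$ be the least
station $\geq t$.

A \emph{state} $X$ consists of an element $X(i)\in C_i$ for each station
$i$, together with a set $\lambda(X)$ of letters. States are ordered
componentwise. A station $i$ is \emph{active} in $X$ if $X(i)>i$.

\begin{definition}\label{D:L}
A state $X$ is \emph{admissible} if, for every offset $d$:
\begin{itemize}
\item[(A1)] if $i\in\set{d+2,d+8}$ is active, then $X(i)\geq d+9$;

\item[(A2)] if $d+5$ is active, then so is $d+2$;

\item[(A3)] if $d+6$ or $d+7$ is active, then $\lb_d,\lc_d\in\lambda(X)$;

\item[(A4)] if a station $i<d+5$ other than $d+1$ and $d+2$ is active, then
so is $d+8$.
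\end{itemize}
It is \emph{closed} if, for all stations $i$ and $j$:
\begin{itemize}
\item[(C1)] $i<j\leq X(i)$ implies $\up{X(j)}\leq X(i)$;

\item[(C2)] no step of $C_i$ starting at $X(i)$ carries a letter of
$\lambda(X)$.
\end{itemize}
We denote by $L_\ell(N,M)$ the poset of all admissible closed states.
\end{definition}

One may think of $X(i)$ as the farthest point reachable from $i$. Only the
stations $d+1$ and $d+5$ walk along a long track. Conditions (A1) and (A2)
keep these two walks from being compared: if $d+1$ reaches an active
station $d+5$, then it is already at the end of its own track, by way of
$d+2$.

\begin{lemma}\label{L:Join}
The poset $L_\ell(N,M)$ is a lattice with componentwise meets. The join of
$X_1,\dots,X_n$ is obtained from their componentwise join $Z$ by applying
the following moves as long as possible:
\begin{itemize}
\item[\textup{(M1)}] if $i<j\leq Z(i)<\up{Z(j)}$, raise $Z(i)$ to
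$\up{Z(j)}$;

\item[\textup{(M2)}] if the step of $C_i$ starting at $Z(i)$ carries a
letter of $\lambda(Z)$, raise $Z(i)$ by that step.
\end{itemize}
In particular, the active stations and the letters of the join are exactly
those that occur in some $X_l$.
\end{lemma}

\begin{proof}
The greatest state satisfies all six conditions, and each of them is
preserved by componentwise meets. Conditions (A1)--(A4) are also preserved
by componentwise joins. A move only raises the value at a station that is
already active, so it preserves admissibility. A move applied below a
closed state stays below that state. The process ends at a closed state,
which is therefore the least upper bound.
\end{proof}

\begin{notation}
We specify a state by listing its active stations, with their values, and
then its letters, as in $[6\go7;\lb_0,\lc_0]$. A letter is identified with
the state that has this letter alone and no active station. For $t\in C_i$
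with $t>i$, let $\seq{i,t}$ be the least $X\in L_\ell(N,M)$ with
$X(i)\geq t$.
\end{notation}

\section{Tracks of equal length}\label{S:Equal}

\subsection{The embedding}

\begin{proposition}\label{P:Embed}
The lattice $L_\ell(N,N)$ embeds into a Tamari lattice.
\end{proposition}

\begin{proof}
Let $C$ be obtained from the chain of stations by inserting, for each
offset $d$, points $t_{d,0}<\dots<t_{d,2N}$ strictly between $d+8$ and
$d+9$. Let the $2N+1$ steps from $t_{d,0}$ to $d+9$ carry the letters of
$\lm_d(\lb_d\lc_d)^N$. Define order-embeddings $\iota_i\colon C_i\to C$ as
follows. For each offset $d$ with $i<d+8$, the station $d+8$ goes to
$t_{d,0}$, and the points inserted between $d+8$ and $d+9$, if there are
any, go to $t_{d,1},\dots,t_{d,2N}$. All other stations are fixed.

For $X\in L_\ell(N,N)$, let $\varphi(X)$ consist of the following arcs of
$C$:
\begin{itemize}
\item[(a)] the arcs $(i,t)$ such that $i$ is a station and
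$t\leq\iota_i(X(i))$;

\item[(b)] the arcs $(t_{d,l},t)$ such that all steps between $t_{d,l}$ and
$\min\set{t,d+9}$ carry letters of $\lambda(X)$ and, in case $t>d+9$, the
arc $(d+9,t)$ is of type (a).
\end{itemize}
Clearly $\varphi$ is one-to-one and sends meets to intersections. Also, if
$s<t<v$ and $(s,v)\in\varphi(X)$, then $(s,t)\in\varphi(X)$.

We check that $\varphi(X)$ is transitive. Let $(s,t),(t,v)\in\varphi(X)$.

\smallskip\noindent\textbf{Case 1.} $s=i$ and $t=j$ are stations. Then
$j\leq X(i)$, so (C1) gives
$v\leq\iota_j(X(j))\leq\iota_i(\up{X(j)})\leq\iota_i(X(i))$.

\smallskip\noindent\textbf{Case 2.} $s=i$ is a station and $t=t_{d,l}$. If
$X(i)\geq d+9$, then either $v\leq d+9$, or Case~1 applies to $(i,d+9)$ and
$(d+9,v)$. Otherwise $\iota_i(X(i))=t_{d,l'}$ for some $l'\geq l$. By (C2),
the letter of the step starting at $t_{d,l'}$ is not in $\lambda(X)$, so
$v\leq t_{d,l'}$.

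\smallskip\noindent\textbf{Case 3.} $s=t_{d,l}$. If $t\leq d+9$, then
$(s,v)$ is of type (b) by definition. Otherwise we apply the previous cases
to $(d+9,t)$ and $(t,v)$.
\smallskip

Thus $\varphi$ is a meet-embedding into $\sA_C(C)$. Given $X$ and $Y$, put
$E=\varphi(X)\vee\varphi(Y)$. We must show that
$\varphi(X\vee Y)\subseteq E$. Note that $E$ contains every step of $C$
whose letter lies in $\lambda(X\vee Y)$.

\begin{sclaim}
Let $i<d+8$ be a station with $(i,t_{d,1})\in E$. Suppose that $i\neq d+5$
and, in case $i=d+1$, that $d+5$ is active in $X\vee Y$. Then
$(i,d+9)\in E$.
\end{sclaim}

\begin{proof}[Proof of Claim]
The station $i$ is active in $X$ or in $Y$, and $(i,j)\in E$ for all
stations $j$ with $i<j\leq d+8$. If $i\in\set{d+6,d+7}$, then
$(t_{d,1},d+9)\in E$ by (A3). If $i\in\set{d+1,d+2}$, then $(d+2,d+9)\in E$
by (A1) and (A2). In the remaining cases, $(d+8,d+9)\in E$ by (A1) and
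(A4). Each time the conclusion follows by transitivity.
\end{proof}

Compute $X\vee Y$ as in Lemma~\ref{L:Join}. We show that, at every stage
$Z$, the arc $(i,\iota_i(Z(i)))$ lies in $E$ for each active $i$. This is
true at the start.

In a move (M1), the station $j$ is active and $(i,j)\in E$, so
$(i,\iota_j(Z(j)))\in E$. If $Z(j)$ is a station, then
$\iota_j(Z(j))=\iota_i(Z(j))$ and we are done. Otherwise
$j\in\set{d+1,d+5}$ and $\up{Z(j)}=d+9$ for some offset $d$, and the Claim
applies to $i$.

In a move (M2), the step of $C$ starting at $\iota_i(Z(i))$ lies in $E$.
This suffices if the track concerned has $n(i,d)>0$. If $n(i,d)=0$, it
gives $(i,t_{d,1})\in E$, and the Claim applies again.

So $E$ contains the arcs of type (a) of $\varphi(X\vee Y)$. By transitivity
it contains those of type (b) as well.
\end{proof}

If we label each arc of $C$ by the least $X$ such that $\varphi(X)$
contains it, then $\varphi(X)$ is the set of arcs whose label lies below
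$X$. This is the form of the embeddings in \cite{SeWe}. Here $\lb_d$ and
$\lc_d$ each label $N$ different steps, and the lattice does not record
which copy is being used.

\subsection{First-order properties}

\begin{lemma}\label{L:FO}
For every first-order sentence $\theta$ about lattices there is $n$ such
that the truth value of $\theta$ in $L_\ell(N,M)$ is the same for all
$N,M\geq n$.
\end{lemma}

\begin{proof}
We may write $\theta$ in terms of $\leq$ alone. Inserted points occur only
in the chains $C_{d+1}$ and $C_{d+5}$, and there they come in $N$,
respectively $M$, consecutive pairs. Define the \emph{shape} of a state $X$
to consist of $\lambda(X)$ and, for each $i$, either the station $X(i)$ or
the information that $X(i)$ is the first, or the second, point of an
inserted pair. The set of shapes is finite and independent of $N$ and $M$.

A state is given by its shape together with one number, in
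$\set{1,\dots,N}$ or in $\set{1,\dots,M}$, for each value that is not a
station. Whether the state belongs to $L_\ell(N,M)$ depends only on its
shape. Whether $X\leq Y$ depends only on the two shapes and on the order
between numbers attached to the same station. So we may replace each
quantifier of $\theta$ by a finite conjunction or disjunction over shapes,
followed by at most $2\ell$ quantifiers over numbers. This translates
$\theta$, independently of $N$ and $M$, into a sentence about the
two-sorted structure formed by two unrelated chains with $N$ and $M$
elements.

Let $k$ be the quantifier rank of that sentence. The second player wins the
$k$-round Ehrenfeucht--Fra\"\i ss\'e game on any two finite chains with
more than $2^k$ elements; see \cite[Theorem~3.6]{Libkin}. Playing
separately on the two sorts, we see that $n=2^k+1$ works.
\end{proof}

\begin{corollary}\label{C:Bounded}
There is $N_0$ such that $L_1(N,M)$ is bounded for all $N,M\geq N_0$.
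\end{corollary}

\begin{proof}
By Proposition~\ref{P:Embed}, every $L_1(N,N)$ is semidistributive. By
Lemma~\ref{L:FO}, so is $L_1(N,M)$ for all large $N$ and $M$. It remains to
exclude $\DD$-cycles.

List first the letters, then the elements $\seq{i,t}$ by decreasing $i$
and, for fixed $i$, by increasing $t$. Every $X$ is the join of its letters
and of the $\seq{i,X(i)}$ with $i$ active, so every \jirr\ element occurs
in the list. The letters have no nontrivial join-covers.

Let $Q$ be a nontrivial join-cover of $\seq{i,t}$, so that $X(i)<t$ for all
$X\in Q$. Let $Q'$ consist of the letters of the members of $Q$ and of the
elements $\seq{j,X(j)}$, where $X\in Q$ and $j\geq i$ is active in $X$. The
moves at stations $\geq i$ involve only the letters and the values at
stations $\geq i$. Hence $Q'$ is again a join-cover of $\seq{i,t}$. It
refines $Q$, and its members occur before $\seq{i,t}$ in the list.
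Therefore $p\DD q$ implies that the first occurrence of $q$ precedes that
of $p$.
\end{proof}

\section{Tracks of unequal length}\label{S:Unequal}

In this section $L=L_1(N,M)$ with $N<M$, and we omit the offset $0$ from
the letters. All joins are computed by Lemma~\ref{L:Join}.

\subsection{Some elements and ideals}
Put $r=2N+5$. Define $p_0<p_1<\dots<p_r$ to be the states $[1\go t]$, where
$t$ runs through $3$, $6$, $7$, $8$, the $2N$ inserted points of $C_1$,
$9$, and $10$. The element $p=p_r=[1\go10]$ is \jirr, with $p_*=p_{r-1}$.
Let $a_4,\dots,a_{r-1}$ be the successive letters of $\lm(\lb\lc)^N$, and
put
 \begin{align*}
 a_1&=[3\go6,\,8\go9],& e_0&=[4\go10,\,8\go9],\\
 a_2&=[6\go7;\lb,\lc],& e_1&=[4\go5,\,8\go9],\\
 a_3&=[7\go8;\lb,\lc],& e_2&=[2\go9,\,5\go8],\\
 a_r&=[9\go10],& e_3&=[8\go10].
 \end{align*}
These states belong to $L$, and they satisfy
 \begin{gather}
 p_k\leq p_{k-1}\vee a_k\qquad(1\leq k\leq r),\label{Eq:cov1}\\
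 p\leq p_0\vee a_1\vee e_0,\qquad e_0\leq e_1\vee e_2\vee e_3.
 \label{Eq:cov2}
 \end{gather}

For $k\in\set{7,10}$ and a station $i<k$, put
 \[
 I(i,k)=\setm{X\in L}{X(j)<k\text{ for all stations }j\text{ with }
 i\leq j<k}.
 \]
No track ends at $k$, so the defining condition is preserved by both moves.
Hence $I(i,k)$ is an ideal of $L$.

\subsection{The tree of an oriented unfolding}\label{Su:Tree}
Throughout this subsection we suppose that $(\mu,\Gamma)$ is an oriented
unfolding of $L$, rooted at $p$, along a chain with ends $x<y$. We aim at a
contradiction. We use freely that $\mu$ is isotone in its second argument.

For $s<y$ we have $\mu(x,s)\leq p_*\in I(1,10)$, while
$\mu(x,y)=p\notin I(1,10)$. By (U1),
 \begin{equation}\label{Eq:root}
 \mu(s,y)\notin I(1,10)\qquad(x\leq s<y).
 \end{equation}

\begin{lemma}\label{L:Tree}
There is a subdivision $\sigma$ of $(x,y)$, with labels among
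$p_0,a_1,\dots,a_r$, with the following property. For every cut point $s<y$
of $\sigma$, the arc $(s,y)$ has a subdivision $\sigma_s$, with labels of
the form $p_k$ or $a_k$, in which the indices of the labels $a_k$ are
nondecreasing from left to right.
\end{lemma}

\begin{proof}
We unfold the join-covers \eqref{Eq:cov1} into a tree. Its root is $(x,y)$,
labelled $p_r$. The children of a node labelled $p_k$, with $k>0$, are the
pieces of a subdivision of that node with labels $p_{k-1}$ and $a_k$. Let
$\sigma$ be formed by the leaves. To obtain $\sigma_s$, take the leaf that
starts at $s$, then its siblings to the right, then the siblings to the
right of its parent, and so on up to the root.
\end{proof}

Fix such a $\sigma$. Using \eqref{Eq:cov2}, fix also a subdivision $\tau$
of $(x,y)$ with labels among $p_0$, $a_1$, $e_0$. We first locate a point
that behaves like the station $3$.

\begin{lemma}\label{L:w}
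There are a point $w$, a cut point $v_\sigma>w$ of $\sigma$, and a cut
point $v_\tau>w$ of $\tau$, such that
 \[
 \mu(w,v_\sigma)\leq a_1,\qquad\mu(w,v_\tau)\leq a_1,\qquad
 \mu(w,y)(3)\geq10,\qquad\mu(w,y)\in I(4,10).
 \]
\end{lemma}

\begin{proof}
Let $v$ be the least point that is a cut point of $\sigma$ or of $\tau$ and
satisfies $\mu(v,y)\leq e_0\vee a_r$. The point $y$ has this property and
$x$ does not, so $v$ exists and $v>x$. Choose one of the two subdivisions
having $v$ as a cut point. Let $(w,w')$ be the piece of the \emph{other}
one such that $w<v\leq w'$, and let $q$ be its label. Then
$\mu(w,v)\leq\mu(w,w')\leq q$. We name the points $v$ and $w'$ as
$v_\sigma$ and $v_\tau$, according to the subdivision they were taken from.

By (U1), the element $X=\mu(w,y)$ lies below each of
 \[
 X_1=q\vee e_0\vee a_r,\qquad X_2=q\vee p_0\vee a_1\vee\dots\vee a_r,\qquad
 X_3=q\vee p_0\vee a_1\vee e_0.
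 \]
The minimality of $v$ and the bound $X\leq X_1$ exclude $q=e_0$ and
$q=a_r$. So $q\in\set{p_0,a_1,\dots,a_{r-1}}$. Consequently the stations
$2$, $4$, $5$ are inactive in $X_2$, and $X_3\in I(6,10)$. It follows that
$X(2)=2$ and $X\in I(4,10)$.

The station $1$ is active in $X_1$ only if $q=p_0$, and then $X_1(1)=3$. So
\eqref{Eq:root} forces $X(3)\geq10$. In particular the station $3$ is
active in $X_1$, which means that $q=a_1$.
\end{proof}

Let $g>w$ be least with $\mu(w,g)\notin I(3,7)$. Since $a_1\in I(3,7)$, we
have $v_\sigma,v_\tau<g$. For $w\leq s<g$, the element $\mu(w,s)$ lies in
$I(3,7)\cap I(4,10)$, hence in $I(3,10)$. Applying (U1) to $\mu(w,g)$ and
to $\mu(w,y)$, we get
 \begin{equation}\label{Eq:w}
 \mu(s,g)\notin I(3,7)\quad\text{and}\quad\mu(s,y)\notin I(3,10)
 \qquad(w\leq s<g).
 \end{equation}

Put $\sigma'=\sigma_{v_\sigma}$. Let $\tau'$ be the part of $\tau$ to the
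right of $v_\tau$, with every piece labelled $e_0$ further subdivided into
pieces labelled $e_1$, $e_2$, $e_3$. Let $(s,s')$ and $(z,z')$ be the
pieces of $\sigma'$ and of $\tau'$, respectively, such that
 \[
 w<s<g\leq s'\qquad\text{and}\qquad w<z<g\leq z'.
 \]
By \eqref{Eq:w}, their labels lie outside $I(3,7)$. Among the possible
labels, only $a_2$ and $e_2$ do so. Thus \emph{$(s,s')$ is labelled $a_2$
and $(z,z')$ is labelled $e_2$}.

By Lemma~\ref{L:Tree}, there are points $s'=y_1\leq y_2\leq\dots\leq y_r=y$
such that
 \begin{equation}\label{Eq:phases}
 \mu(y_{k-1},y_k)\leq p\vee a_k\qquad(2\leq k\leq r).
 \end{equation}
All labels of $\tau'$ lie below the element
 \[
 T=[1\go10,\,2\go10,\,3\go10,\,4\go10,\,5\go10,\,8\go10]
 \]
of $L$. Hence
 \begin{equation}\label{Eq:T}
 \mu(z,y)\leq T\qquad\text{and}\qquad\mu(z',y)\leq T.
 \end{equation}

\begin{lemma}\label{L:Order}
The inequality $s'<z'$ holds.
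\end{lemma}

\begin{proof}
Otherwise $s<z'\leq s'$, so $\mu(s,z')\leq a_2$. By \eqref{Eq:phases} and
\eqref{Eq:T},
 \[
 \mu(s,y)\leq(p\vee a_2\vee\dots\vee a_r)\wedge(a_2\vee T).
 \]
The stations $3$, $4$, $5$, $8$ are inactive in the first meetand. In the
second, the stations $7$ and $9$ are inactive and the value at $6$ is $7$.
Thus $\mu(s,y)\in I(3,10)$, contrary to \eqref{Eq:w}.
\end{proof}

The point $z$ now behaves like the station $5$, but it can advance only at
the pace set by \eqref{Eq:phases}.

\begin{lemma}\label{L:Count}
The element $\mu(z,y)$ belongs to $I(3,10)$.
\end{lemma}

\begin{proof}
Let $8=c_0<c_1<\dots<c_{2M+1}=9$ be the points of the track of $C_5$. For
$0\leq j\leq2M$, put
 \[
 Z_j=[1\go10,\,2\go10,\,5\go c_j].
 \]
These states lie in $I(3,10)$ and above $p$. For $k\geq2$, the state
$(Z_j\vee a_k)\wedge T$ has no letters, and its active stations are $1$,
$2$, $5$, the first two with value $10$. Computing the value at $5$, we
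find
 \begin{align*}
 (Z_0\vee a_k)\wedge T&=Z_0&&(k=2,3),\\
 (Z_j\vee a_k)\wedge T&\leq Z_{j+1}&&(4\leq k<r,\ j<2M),\\
 (Z_j\vee a_r)\wedge T&=Z_j&&(j\leq2M).
 \end{align*}
The first line holds because the letter $\lm$ is absent and the station $8$
is inactive. The second holds because consecutive steps carry different
letters, and the third because $c_j<9$.

By Lemma~\ref{L:Order}, $z<y_1<z'$, so $\mu(z,y_1)\leq e_2\leq Z_0$. By
\eqref{Eq:phases} and \eqref{Eq:T},
 \[
 \mu(z,y_k)\leq\bigl(\mu(z,y_{k-1})\vee p\vee a_k\bigr)\wedge T
 \qquad(2\leq k\leq r).
 \]
There are $2N+1$ indices $k$ with $4\leq k<r$, and $2N+1<2M$. By induction
we obtain $\mu(z,y)\leq Z_{2N+1}$.
\end{proof}

Lemma~\ref{L:Count} contradicts \eqref{Eq:w}. We have proved the following.

\begin{proposition}\label{P:NoUnfold}
If $N<M$, then $L_1(N,M)$ has no oriented unfolding rooted at $p$.
\end{proposition}

\subsection{The identities $(\mathrm{E}_N)$}\label{Su:EN}
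From now on $N\geq N_0$ and $M=N+1$, so that $L$ is bounded by
Corollary~\ref{C:Bounded}. Fix $h\colon F\to L$, $\alpha$, and $\beta$ as
in Section~\ref{S:Basic}. Put
 \[
 u=[0\go11,\,8\go9],\qquad f=[0\go1,\,8\go9,\,10\go11].
 \]
By (A1) and (A4), $u=\seq{0,11}$ is \jirr, with $u_*=[0\go10,\,8\go9]$. The
values at the station $0$ of $p\vee f$, $p_*\vee f$, and $u_*\vee p$ are
$11$, $9$, and $10$, respectively, and $u\wedge p=0$. So \eqref{Eq:upf}
holds. Choose terms $\bs$ and $\bt$ representing $\beta(u)$ and
$\alpha(u_*)$, and consider the identity
 \begin{equation}
 \bs\leq\bt.\tag*{$(\mathrm{E}_N)$}
 \end{equation}

\begin{proposition}\label{P:EN}
The identity $(\mathrm{E}_N)$ holds in every permutohedron and in every
lattice of length at most $2N$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemmas~\ref{L:Fail} and~\ref{L:Orient} and
Proposition~\ref{P:NoUnfold}.

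Let $\gamma$ be a homomorphism from $F$ to a lattice of length at most
$2N$, and put $\Gamma=\gamma\beta$ and $\Delta=\gamma\alpha$. One of the
$2N+1$ inequalities $\Gamma(p_3)\leq\dots\leq\Gamma(p_{r-1})$ is an
equality. So $\Gamma(p_k)\leq\Delta(p_{k-1})$ for some $k$ with
$4\leq k<r$. For every $k$ in this range,
$p\wedge(p_{k-1}\vee a_{k+1})=p_{k-1}$. Hence, by \eqref{Eq:cov1}, the
inequality $\Gamma(p_k)\leq\Delta(p_{k-1})$ implies
 \[
 \Gamma(p_{k+1})\leq\Delta(p)\wedge\Delta(p_{k-1}\vee a_{k+1})
 =\Delta(p_{k-1})\leq\Delta(p_k).
 \]
By induction, $\Gamma(p)\leq\Delta(p_*)$. Now \eqref{Eq:upf} gives
$\Gamma(u)\leq\Delta\bigl(u\wedge(p_*\vee f)\bigr)\leq\Delta(u_*)$.
\end{proof}

\section{Coxeter lattices and the main theorem}\label{S:Coxeter}

The next lemma collects known facts on parabolic quotients (see N.
Reading~\cite{Read04}) and minuscule lattices (see R.\,A.
Proctor~\cite{Proc}). We include the short proof.

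\begin{lemma}\label{L:Cox}
The weak order of an irreducible finite Coxeter group has a congruence
whose classes are distributive and whose quotient either is a permutohedron
or has length at most $120$.
\end{lemma}

\begin{proof}
In type A and in the types $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$, take
the equality relation. Indeed, the length of the weak order is the number
of reflections, which is at most $120$ in these six types. A dihedral weak
order consists of two chains with common ends, so it maps onto the
two-element lattice $\sP(2)$ with chains as fibres.

For types $B_n$ and $D_n$ we use the root systems $C_n$ and $D_n$. The set
of positive roots is $\Phi=\Phi_0\cup\Phi_1$. Here $\Phi_0$ consists of the
$\epsilon_i-\epsilon_j$ with $i<j$, and $\Phi_1$ consists of the
$\epsilon_i+\epsilon_j$ with $i\leq j$, respectively $i<j$. Call a subset
of $\Phi$ \emph{additively closed} if it contains every root that is a sum
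of two of its members, and \emph{biclosed} if both it and its complement
are additively closed. The weak order is isomorphic to the poset of
biclosed sets \cite[Chapter~VI, \S1, Exercise~16]{Bour}. In the same way,
the biclosed subsets of $\Phi_0$ form $\sP(n)$.

The isotone map $X\mapsto X\cap\Phi_0$ has the lower adjoint $Y\mapsto Y$
and the upper adjoint $Y\mapsto Y\cup\Phi_1$. So it is a lattice
homomorphism onto $\sP(n)$. Let $X$ and $Y$ lie in the same fibre, and
suppose that $\xi\in X$, $\eta\in Y$, and $\xi+\eta\in\Phi$. A sum of two
elements of $\Phi_1$ is never a root. So one of $\xi$, $\eta$ lies in
$\Phi_0$, hence in $X\cap Y$, and therefore $\xi+\eta\in X\cup Y$. It
follows that $X\cup Y$ is biclosed. Passing to complements, so is
$X\cap Y$. Thus each fibre is a lattice of sets.
\end{proof}

Let $\bs'$ and $\bt'$ be copies of the terms $\bs$ and $\bt$ of
$(\mathrm{E}_N)$ in a disjoint set of variables. With further variables
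$\vy$, $\vy'$, $\vz_1$, $\vz_2$, $\vz_3$, put
 \begin{align*}
 \bv&=(\bs\wedge\bt\wedge\vy)\vee(\bs'\wedge\bt'\wedge\vy'),\\
 \bw&=(\bs\wedge\vy)\vee(\bs'\wedge\vy'),\\
 \bz_i&=(\vz_i\vee\bv)\wedge\bw\qquad(i=1,2,3).
 \end{align*}
The following identity says that the interval $[\bv,\bw]$ is distributive:
 \begin{equation}
 \bz_1\wedge(\bz_2\vee\bz_3)=(\bz_1\wedge\bz_2)\vee(\bz_1\wedge\bz_3).
 \tag*{$(\mathrm{K}_N)$}
 \end{equation}

\begin{lemma}\label{L:Holds}
For $N\geq\max\set{N_0,60}$, the identity $(\mathrm{K}_N)$ holds in $\COX$.
\end{lemma}

\begin{proof}
Every Coxeter lattice is a product of irreducible ones, so we need only
consider those. By Proposition~\ref{P:EN}, the quotient by the congruence
of Lemma~\ref{L:Cox} satisfies $(\mathrm{E}_N)$. Hence, under any
assignment, the values of $\bv$ and $\bw$ are congruent. The interval
between them lies in a single class, so it is distributive.
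\end{proof}

\begin{lemma}\label{L:Fails}
For $N\geq N_0$, the identity $(\mathrm{K}_N)$ fails in $L_2(N,N+1)$.
\end{lemma}

\begin{proof}
Define $\rho,\rho'\colon L_2(N,N+1)\to L_1(N,N+1)$ as follows. The state
$\rho(X)$ has the values $\min\set{X(i),11}$, for $i\leq11$, and keeps the
letters of offset $0$. The state $\rho'(X)$ keeps the values at the
stations $\geq11$ and the letters of offset $11$, all shifted down by $11$.
Both maps preserve componentwise meets and joins, and they send a move
either to a move or to no change. By Lemma~\ref{L:Join} they are lattice
homomorphisms. They are onto: a preimage under $\rho$ is obtained by adding
$19\go20$, and a preimage under $\rho'$ by shifting.

To the variables of $\bs$ and $\bt$, assign preimages under $\rho$ of their
images under $h$. Do the same with $\rho'$ for the variables of $\bs'$ and
$\bt'$. To $\vy$ and $\vy'$ assign
 \[
 \seq{0,11}=[0\go11,\,8\go9,\,19\go20]\quad\text{and}\quad
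 \seq{11,22}=[11\go22,\,19\go20].
 \]
The values of $\bs$ and $\bt$ are mapped by $\rho$ to $u$ and $u_*$. So the
first lies above $\seq{0,11}$, and the second takes the value $10$ at the
station $0$. Likewise, the value of $\bs'$ lies above $\seq{11,22}$, and
that of $\bt'$ takes the value $21$ at the station $11$.

Write $Q(i,j)=[0\go i,\,8\go9,\,11\go j,\,19\go20]$. Then $\bw$ evaluates
to $Q(22,22)$, and the value of $\bv$ lies below $Q(10,21)$. The elements
 \[
 Q(10,21)<Q(21,21)<Q(22,21)<Q(22,22)\qquad\text{and}\qquad Q(10,22)
 \]
of this interval form a pentagon. Indeed,
$Q(22,21)\wedge Q(10,22)=Q(10,21)$, while a move (M1) gives
$Q(21,21)\vee Q(10,22)=Q(22,22)$. So the interval is not distributive.
\end{proof}

The last two lemmas solve the second problem of the Introduction.

\begin{theorem}\label{T:Identity}
Some lattice identity holds in the weak orders of all finite Coxeter groups
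and fails in a finite lattice.
\end{theorem}

Combining them with Section~\ref{S:Equal}, we reach the main result.

\begin{theorem}\label{T:Main}
Let $\mathbf{V}$ be a variety of lattices with
$\TAM\subseteq\mathbf{V}\subseteq\COX$. Then every first-order sentence
true in all finite members of $\mathbf{V}$ is true in some finite lattice
outside $\mathbf{V}$. In particular, $\mathbf{V}$ is not finitely based.
\end{theorem}

\begin{proof}
Let $\theta$ be such a sentence. By Proposition~\ref{P:Embed}, it holds in
$L_2(N,N)$ for every $N$. By Lemma~\ref{L:FO}, it holds in $L_2(N,N+1)$ for
all large $N$. By Lemmas~\ref{L:Holds} and~\ref{L:Fails}, the latter
lattice lies outside $\COX$ for all large $N$. If $\mathbf{V}$ had a finite
basis, the conjunction of its members would contradict what we have just
proved.
\end{proof}

\begin{corollary}\label{C:Main}
None of the following classes has a finite basis of identities: the Tamari
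lattices; the permutohedra; the Coxeter lattices of type B; the Coxeter
lattices of type D; all Coxeter lattices.
\end{corollary}

\begin{proof}
Each class lies in $\COX$. It generates a variety containing $\TAM$,
because $\sA(n)$ is a sublattice of $\sP(n)$, and $\sP(n)$ is a quotient of
the weak orders of types $B_n$ and $D_n$.
\end{proof}

\section{Open problems}\label{S:Pbs}

Theorem~\ref{T:Main} does not rule out an infinite basis that uses only
finitely many variables.

\begin{problem}
Is there an integer $n$ such that $\TAM$, or $\PERM$, is defined by its
identities in $n$ variables?
\end{problem}

A finite basis would have given a polynomial-time test for membership of a
finite lattice. The decidability theorem of \cite{SW18} shows that the
finite lattices outside either variety can be enumerated.

\begin{problem}
Is it decidable whether a finite lattice belongs to $\TAM$, or to $\PERM$?
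\end{problem}

Lemma~\ref{L:Cox} transfers enough identities from type A to type D for our
purpose, but it does not describe all identities of type D.

\begin{problem}
Is the equational theory of $\COX$ decidable?
\end{problem}

\end{document}
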